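# Mean adjacencies of splitting tessellations in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuß, Hörrmann and Thäle computed 20 of the 25 mean adjacencies of the isotropic splitting tessellation of $\mathbb S^2$, and doubted that adjacencies could be computed in general dimension. We determine them on $\mathbb S^d$ for every $d\ge2$ and every regular direction distribution. The analogues of their 20 values have elementary formulas that do not depend on this distribution. We reduce all other adjacencies to integrals for a Poisson tessellation, and evaluate the five missing entries on $\mathbb S^2$. The method also shows that the typical cell of a STIT tessellation of $\mathbb R^d$, subdivided by its neighbours, has on average the face numbers of the permutohedron.

## 1. Setting and previous results

Fix $d\ge2$ and $t>0$. Let $\kappa$ be a probability measure on the great hyperspheres of $\mathbb S^d$ that is *regular*: $\kappa\{H:\xi\in H\}=0$ for every point $\xi$. The splitting process starts from $Y_0=\{\mathbb S^d\}$. Independently of the others, each cell $c$ is split at rate $\kappa(dH)$ by hyperspheres $H$ meeting its interior. The set $c\cap H$ is called a *cut*.

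We consider three families of objects in $Y_t$. **Subscripts denote codimension.**

- The *primitive faces* $\mathbf P_j$, $0\le j\le d$, are the non-empty intersections of $j+1$ distinct cells. Thus $\mathbf P_d$ and $\mathbf P_{d-1}$ are the vertices and edges.
- The *cell faces* $\mathbf S_j$, $0\le j\le d$, are the $(d-j)$-faces of the cells, listed separately for each cell.
- The *maximal faces* $\mathbf M_j$, $1\le j\le d$, are the $(d-j)$-faces of the cuts made up to time $t$.

An object consisting of two antipodal points counts as two objects. The class of cells is $\mathbf Z=\mathbf P_0=\mathbf S_0$.

Let $\lambda(\mathbf X)$ be the mean number of objects of class $\mathbf X$. Let $I(\mathbf X,\mathbf X')$ be the mean number of pairs $(F,F')\in\mathbf X\times\mathbf X'$ with $F\subseteq F'$, and $A(\mathbf X,\mathbf X')$ the mean number with $F\subseteq F'$ or $F'\subseteq F$. The *mean adjacency* is
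$$\mu_{\mathbf X\mathbf X'}=A(\mathbf X,\mathbf X')/\lambda(\mathbf X).$$
For isotropic $\kappa$ this is the Palm mean used in [1]. The function $A$ is symmetric, and $A(\mathbf X,\mathbf X')=I(\mathbf X,\mathbf X')$ when $\mathbf X$ has the smaller dimension.

**Known results on the sphere.** For isotropic $\kappa$ and $d=2$, [1, Theorem 3.4] gives the mean adjacencies of cells, edges, vertices, sides $\mathbf S$ and maximal segments $\mathbf M$, except $\mu_{\mathbf{ZM}},\mu_{\mathbf{MZ}},\mu_{\mathbf{ZS}},\mu_{\mathbf{SZ}},\mu_{\mathbf{SS}}$. Hug and Thäle [2] introduced the general model and related its cells and maximal faces to Poisson tessellations. This determines $\lambda(\mathbf S_j)$ and $\lambda(\mathbf M_j)$. Recently [3] they found the length distribution of the typical maximal segment. They also found the distribution of its number of internal vertices, for $d=2$ and isotropic $\kappa$.

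**Known results in Euclidean space.** Adjacencies of STIT tessellations [4] were studied for $d=2$ in [5, 6] and for $d=3$ in [7, 8]. For general $d$, the typical cell and typical maximal faces are described in [9]. The internal structure of maximal faces, including the internal vertices of maximal segments, is treated in [10]. To my knowledge, the mean numbers and adjacencies of primitive faces were not known in general dimension in either geometry.

## 2. Results

Write $\left\{{n\atop m}\right\}$ for the Stirling numbers of the second kind. Put $\varepsilon_0=0$ and $\varepsilon_k=(-1)^k$ for $k\ge1$. Throughout, $k=d-j$.

**Theorem 1 (primitive faces).** *For every regular $\kappa$ and $0\le j\le d$,*
$$\lambda(\mathbf P_j)=2\,j!\sum_{\substack{j\le m\le d\\ m\equiv d\ (2)}}\left\{{m+1\atop j+1}\right\}\frac{t^m}{m!}\;-\;\varepsilon_{k}\,e^{-t}(1-e^{-t})^j. \tag{1}$$
*Let $Q_j(y)=\frac1{j!}\prod_{i=2}^{j+1}(i+2y)$. For $r\le j$,*
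$$\frac{I(\mathbf P_j,\mathbf P_r)}{\lambda(\mathbf P_j)}=\binom{j+1}{r+1},\qquad \frac{I(\mathbf P_j,\mathbf S_r)}{\lambda(\mathbf P_j)}=[y^r]\,Q_j(y),\qquad \frac{I(\mathbf P_j,\mathbf M_r)}{\lambda(\mathbf P_j)}=[y^r]\,\frac{y\,(Q_j(y)-1)}{1+2y}. \tag{2}$$

For example, the mean number of vertices is exactly $2t^d$.

To treat the other classes, intersect $d-k$ independent $\kappa$-hyperspheres, obtaining a $k$-sphere. Let $\Pi_k(s)$ be the set of closed regions into which an independent Poisson process of hyperspheres with intensity $s\kappa$ divides it. For $k=0$ the regions are the two points. Put
$$\omega(F)=\kappa\{H:H\cap F\neq\emptyset\},\qquad \nu_{k,s}=\mathbb E\sum_{F\in\Pi_k(s)}\delta_{\omega(F)}.$$
For $1\le j\le d$ let $\Delta=\{0<s_1<\dots<s_j<t\}$, and set
$$(\beta,s_0)=(2^j,\,t)\ \text{ if }\mathbf X=\mathbf S_j,\qquad (\beta,s_0)=(2^{j-1},\,s_j)\ \text{ if }\mathbf X=\mathbf M_j.$$
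Define
$$\langle f\rangle_{\mathbf X}=\beta\int_\Delta\int_{[0,1]}f\;\nu_{k,s_0}(dx)\,ds_1\cdots ds_j,\qquad q_i=e^{-x(t-s_i)}\quad(0\le i\le j).$$

**Theorem 2 (cell faces and maximal faces).** *Let $1\le j\le d$, $r\le j$ and $\mathbf X\in\{\mathbf S_j,\mathbf M_j\}$.*

**(a)** *The total mass of $\nu_{k,s}$ is $g_k(s)=2\sum_{0\le i\le k,\ i\equiv k\,(2)}s^i/i!-\varepsilon_ke^{-s}$. Moreover,*
$$\nu_{0,s}=2\delta_0,\qquad \nu_{1,s}(dx)=2s^2e^{-sx}\mathbf 1_{(0,1)}(x)\,dx+(1+2s)e^{-s}\,\delta_1(dx).$$

**(b)** *We have $\lambda(\mathbf X)=\beta\int_\Delta g_k(s_0)\,ds$ and $I(\mathbf X,\mathbf M_r)=\binom jr\lambda(\mathbf X)$. With $e_{r+1}$ the elementary symmetric polynomial,*
$$I(\mathbf X,\mathbf P_r)=\big\langle e_{r+1}(q_0,\dots,q_j)\big\rangle_{\mathbf X},\qquad I(\mathbf X,\mathbf S_r)=\Big\langle \binom jr q_0+\sum_{i=1}^j\binom ir q_i\Big\rangle_{\mathbf X}. \tag{3}$$

**(c)** *In equal dimensions, $A=I$ for the ordered pairs $(\mathbf P_j,\mathbf P_j)$, $(\mathbf P_j,\mathbf S_j)$, $(\mathbf P_j,\mathbf M_j)$, $(\mathbf S_j,\mathbf M_j)$ and $(\mathbf M_j,\mathbf M_j)$, while*
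$$A(\mathbf S_j,\mathbf S_j)=2I(\mathbf S_j,\mathbf S_j)-\lambda(\mathbf S_j)-2\langle q_j^2\rangle_{\mathbf M_j}.$$

**(d)** *Let $j=d-1$, and let $N(F)$ be the number of vertices in the relative interior of $F$. For $0\le z\le1$,*
$$\mathbb E\sum_{F\in\mathbf X}z^{N(F)}=\beta\int_\Delta\Big[\int (q_0\cdots q_j)^{1-z}\,(\nu_{1,s_0}-e^{-s_0}\delta_1)(dx)+e^{-s_0}\prod_{i=0}^jG(t-s_i)\Big]ds,$$
*where $G(u)=e^{-u}+z^2\int_0^ue^{-v-2(1-z)(u-v)}\,dv$.*

Theorems 1 and 2 cover every pair of classes. Part (d) extends the internal-vertex result of [3] to all $d$, to all regular $\kappa$, and to the edges of cells. Part (a) and the values $\lambda(\mathbf X)$ are auxiliary and essentially known [2, 3].

Only (3) and the entries of (c) involving $\nu_{k,s}$ can depend on $\kappa$. By (a), these too are explicit and independent of $\kappa$ when $k\le1$. For $k\ge2$ I do not evaluate them further. Proposition 5 in Section 8 shows that no $\kappa$-free formula exists there in general.

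The model of [1] starts from the two hemispheres bounded by the equator. Section 6 shows that, in any dimension, mean counts for that starting state are obtained by applying $1+\partial_t$. This completes the table of [1].

**Theorem 3 (the five missing entries).** *Use the model and conventions of [1]: the equator is not a maximal segment, sides form a multiset, and each object is adjacent to itself. Put*
$$\theta=t^2+2t,\qquad \ell=\int_0^t\frac{e^{-u}-e^{-2u}}u\,du,$$
*so that $\lambda_{\mathbf Z}=\theta+2$, $\lambda_{\mathbf M}=\theta$ and $\lambda_{\mathbf S}=4\theta+2e^{-t}$ by [1]. Then*
$$\begin{aligned}
\lambda_{\mathbf Z}\mu_{\mathbf{ZM}}=\lambda_{\mathbf M}\mu_{\mathbf{MZ}}&=\tfrac43(\theta+te^{-t}),\\
\lambda_{\mathbf Z}\mu_{\mathbf{ZS}}=\lambda_{\mathbf S}\mu_{\mathbf{SZ}}&=\lambda_{\mathbf S}+4\theta\ell+4(t+1)e^{-t}-2e^{-2t},\\
\lambda_{\mathbf S}\mu_{\mathbf{SS}}&=\lambda_{\mathbf S}+2\theta(5-4\ell)-8(t+1)e^{-t}+(8t+10)e^{-2t}.
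\end{aligned}$$

Finally, let $\Lambda$ be a locally finite, translation-invariant measure on the hyperplanes of $\mathbb R^d$. Assume that no line is parallel to all hyperplanes in its support. The axis-parallel (Mondrian) case is allowed.

**Theorem 4 (permutohedron law).** *In the STIT tessellation of $\mathbb R^d$ driven by $\Lambda$, the mean number of primitive faces of codimension $j$ contained in the typical cell is*
$$(j+1)!\left\{{d+1\atop j+1}\right\}.$$
*This is the number of faces of codimension $j$ of the $d$-dimensional permutohedron. The mean numbers of chains of faces with prescribed dimensions also equal those of the permutohedron.*

In particular, the typical cell has on average $2^{d+1}-2$ neighbours and $(d+1)!$ tessellation vertices on its boundary. For $d=3$ we recover the known 24 vertices, 36 edges and 14 plates [7, 8]. For $d=4$ the numbers are $120,240,150,30$.

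## 3. A tree model

We let every cell attempt splits at rate 1, and we keep empty cells. The genealogy is then a Yule tree independent of the hyperspheres, so Wendel's sign-symmetry argument [12] applies to it.

*Nodes* are finite words over $\{+,-\}$. Give each node $v$ an exponential lifetime of mean 1 and a symmetrically distributed unit vector $u_v$ such that $H_v=u_v^\perp\cap\mathbb S^d$ has law $\kappa$. All these variables are independent. By regularity, almost surely any $d+1$ of the $u_v$ are linearly independent.

The empty word is born at time 0. When $v$ dies, $v+$ and $v-$ are born. Nodes alive at time $t$ are *leaves*, and nodes that have died by then are *inner*. "Ancestor" means proper ancestor. Put
$$C_\emptyset=\mathbb S^d,\qquad C_{v\pm}=C_v\cap\{\xi:\pm\langle u_v,\xi\rangle\ge0\}.$$

A *pattern* consists of disjoint finite sets of nodes $B$ and $V$, together with signs $\sigma_v$ for $v\in V$. We call $B$ the *zero set* and the elements of $V$ *sign nodes*. The pattern defines the set
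$$\{\xi\in H_B:\sigma_v\langle u_v,\xi\rangle\ge0\text{ for all }v\in V\},\qquad\text{where } H_B=\bigcap_{v\in B}H_v.$$
This is the trace of a convex cone, so it is empty, connected, or an antipodal pair.

**Lemma 1.** *Let $F$ be a component of such a set, with $|B|=j$ and $|V|=n$.*

1. *We have $j\le d$, and $F$ has non-empty interior in the $k$-sphere $H_B$. Hence $F\subseteq H_v$ if and only if $v\in B$.*
2. *If $v\notin B\cup V$ and $H_v$ meets $F$, then $F$ has points strictly on both sides of $H_v$.*
3. *As the $2^n$ sign choices vary, the components list once each the closed regions cut out of $H_B$ by the $H_v$, $v\in V$. Their number is*
$$c_k(n)=2\sum_{0\le i\le k,\ i\equiv k\,(2)}\binom ni-\varepsilon_k\mathbf 1_{\{n=0\}}. \tag{4}$$

*Proof.* At most $d$ of the hyperspheres pass through a given point $\xi$, and their normals are linearly independent. An arbitrarily small displacement of $\xi$ can therefore give the corresponding inner products any prescribed signs in $\{+,-,0\}$. This proves 1, 2 and the first assertion of 3.

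For $n\ge1$, Schläfli's formula [13, Section 8.2] gives $2\sum_{i=0}^k\binom{n-1}i$ regions for $n$ great hyperspheres in general position in $\mathbb S^k$. This equals (4) by Pascal's rule. For $n=0$ there is one region if $k\ge1$ and there are two if $k=0$, again as in (4). ∎

Suppose $C_v\ne\emptyset$. If $H_v$ meets $C_v$, it splits $C_v$ into two full-dimensional cells. Otherwise one child inherits $C_v$ and the other is empty. Thus the non-empty sets $C_w$, with $w$ a leaf, have the splitting dynamics, and we take them as $Y_t$.

Our objects are exactly the components of the following pattern sets, indexed by *labels*.

- For $\mathbf P_j$, the label is a set $L$ of $j+1$ leaves and the set is $\bigcap_{w\in L}C_w$. Exactly $j$ nodes lead to members of $L$ through both children. These *branch nodes* form $B$. The other ancestors of members of $L$ are sign nodes, and we denote their number by $n(L)$.
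- For $\mathbf S_j$, the label is $(w,B)$, where $B$ is a set of $j$ ancestors of the leaf $w$. The set is $C_w\cap H_B$.
- For $\mathbf M_j$, the label is a chain $B$ of $j$ inner nodes in the ancestor order. The set is $C_v\cap H_B$, where $v$ is the last node of $B$.

For the last two cases, recall that the faces of a polyhedral cone arise by turning defining inequalities into equalities. Lemma 1(1) shows that a face determines $B$ and has codimension $|B|$.

**Lemma 2.** *Let $F$ be an object with zero set $B$, and let $L(F)$ be the set of leaves $w$ with $F\subseteq C_w$. The objects containing $F$ correspond bijectively to:*

- *in $\mathbf P_r$, the $(r+1)$-subsets of $L(F)$;*
- *in $\mathbf S_r$, the pairs $(w,B')$ with $w\in L(F)$ and $B'\subseteq B$ a set of $r$ ancestors of $w$;*
- *in $\mathbf M_r$, the $r$-element chains in $B$.*

*If $F$ is a primitive face with label $L$, then $L(F)=L$.*

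*Proof.* By Lemma 1(1), $F\subseteq H_{B'}$ if and only if $B'\subseteq B$. Also $F\subseteq C_v$ for every $v\in B$. Being connected, $F$ lies in exactly one component of any set containing it. This gives the three bijections.

If $F$ has label $L$ and $w\notin L$ is a leaf, the path to $w$ departs from the paths to $L$ at a sign node $v$. Then $F\cap C_w\subseteq H_v$, so $F\not\subseteq C_w$. ∎

## 4. Proof of Theorem 1

The *shape* of a non-empty set $L$ of leaves is the ordered binary tree formed by $L$ and its branch nodes. Write $\bullet$ for the one-leaf shape, and $\tau_\pm$ for the two root subtrees of any other shape $\tau$. For $\tau$ with $j$ branch nodes, define
$$\pi(\bullet)=1,\qquad \pi(\tau)=\pi(\tau_+)\pi(\tau_-)/j.$$
By induction, $\pi$ sums to 1 over the shapes with $j$ branch nodes. It is the law of the random binary search tree.

Consider the formal power series
$$\Phi_\tau(t,z)=\sum_{n\ge0}(z/2)^n\;\mathbb E\,\#\{L:\ L\text{ has shape }\tau,\ n(L)=n\}.$$
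Its coefficients are finite, since only finitely many sets of words have given $\tau$ and $n$.

Condition on the death time of the root. Either $L$ lies in one of the two root subtrees and the root is a sign node, or $L$ meets both and the root is a branch node. Hence
$$\Phi_\tau(t,z)=e^{-t}\mathbf 1_{\{\tau=\bullet\}}+\int_0^te^{-(t-s)}\big[z\Phi_\tau(s,z)+\Phi_{\tau_+}(s,z)\Phi_{\tau_-}(s,z)\big]ds,$$
where the product is omitted for $\tau=\bullet$. These equations determine all coefficients, by induction on $j$ and $n$. With $a=z-1$ they read
$$\partial_t\Phi_\tau=a\Phi_\tau+\Phi_{\tau_+}\Phi_{\tau_-},\qquad \Phi_\tau(0,z)=\mathbf 1_{\{\tau=\bullet\}}.$$
Differentiation shows that the solution is $\Phi_\tau=\pi(\tau)\phi_j$, where
$$\phi_j=e^{at}\Big(\frac{e^{at}-1}a\Big)^j=j!\sum_{m\ge j}\left\{{m+1\atop j+1}\right\}\frac{t^m}{m!}\,a^{m-j}. \tag{5}$$
The expansion follows by differentiating $(e^x-1)^{j+1}/(j+1)!=\sum_m\left\{{m\atop j+1}\right\}x^m/m!$. Since $\phi_j$ is entire in $z$,
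$$\sum_n\binom ni[z^n]\phi_j=[a^i]\phi_j,\qquad [z^0]\phi_j=e^{-t}(1-e^{-t})^j. \tag{6}$$

The normals are symmetric, mutually independent, and independent of the tree. So, given the tree, all sign choices for a pattern have the same expected number of components. By Lemma 1(3), a label $L$ contributes on average $2^{-n(L)}c_k(n(L))$ objects. By (4) and (6), the mean number of primitive faces of shape $\tau$ is therefore
$$\sum_nc_k(n)[z^n]\Phi_\tau=\pi(\tau)\Big(2\sum_{0\le i\le k,\ i\equiv k\,(2)}[a^i]\phi_j-\varepsilon_ke^{-t}(1-e^{-t})^j\Big).$$
Summing over $\tau$ and using (5) proves (1). The same formula shows that the typical member of $\mathbf P_j$ has shape law $\pi$.

The first formula in (2) is immediate from Lemma 2. For the other two, let $h$ denote depth in $\tau$. By Lemma 2, the numbers of members of $\mathbf S_r$ and of $\mathbf M_r$ containing a primitive face of shape $\tau$ are the coefficients of $y^r$ in, respectively,
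$$Q_\tau=\sum_{w\text{ leaf}}(1+y)^{h(w)}\qquad\text{and}\qquad R_\tau=y\sum_{v\text{ branch node}}(1+y)^{h(v)}.$$
Splitting a leaf of depth $h$ increases $Q_\tau$ by $(1+2y)(1+y)^h$. Hence $R_\tau=y(Q_\tau-1)/(1+2y)$.

Let $\bar Q_j$ be the $\pi$-average of $Q_\tau$. Decomposing at the root gives $\bar Q_0=1$ and $j\bar Q_j=2(1+y)\sum_{i<j}\bar Q_i$. Thus $j\bar Q_j=(j+1+2y)\bar Q_{j-1}$, so $\bar Q_j=Q_j$. This proves (2). ∎

## 5. Proof of Theorem 2

**Part (a).** Averaging (4) over a Poisson variable $n$ of mean $s$ gives $g_k(s)$. Regularity gives $\nu_{0,s}=2\delta_0$.

For $k=1$, condition on the great circle $\Gamma$ being divided. Almost surely each hypersphere marks one point of the circle $\Gamma/\pm$, and the law of this point has no atoms. With $n=0$ or $n=1$ hyperspheres there are one or two regions respectively, each with $\omega=1$.

With $n\ge2$, the $2n$ arcs cover each of the $n$ gaps in $\Gamma/\pm$ twice, and $\omega$ is the probability mass of the gap. These masses are distributed as the spacings of $n$ uniform points on a circle of length 1. Each spacing has density $(n-1)(1-x)^{n-2}$, and
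$$\sum_{n\ge2}e^{-s}\frac{s^n}{n!}\,2n(n-1)(1-x)^{n-2}=2s^2e^{-sx}.$$

**A many-to-one formula.** For $F\in\mathbf X$, the zero set is a chain $v_1,\dots,v_j$ with death times $s_1<\dots<s_j$. We attach to $F$ subtrees $T_0,\dots,T_j$, marked with their normals.

- If $F\in\mathbf S_j$ has label $(w,B)$, then $T_0=\{w\}$. For $i\ge1$, $T_i$ is rooted at the child of $v_i$ that is off the path to $w$.
- If $F\in\mathbf M_j$, then $T_0$ and $T_j$ are rooted at $v_j+$ and $v_j-$. For $1\le i<j$, $T_i$ is rooted at the child of $v_i$ that is off the path to $v_j$.

**Lemma 3.** *For measurable $f\ge0$,*
$$\mathbb E\sum_{F\in\mathbf X}f(s,F,T_0,\dots,T_j)=\beta\int_\Delta\mathbb E\sum_{F\in\Pi_k(s_0)}f(s,F,T'_0,\dots,T'_j)\,ds,$$
*where the $T_i'$ are marked Yule trees grown for times $t-s_i$, independent of each other and of $\Pi_k(s_0)$.*

For maximal faces in Euclidean space, a corresponding formula appears in [10, Section 3.2].

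*Proof.* Take $\mathbf X=\mathbf S_j$ and a word $w$ of length $j+n$. On the event that $w$ is a leaf, the ordered death times of its ancestors have the constant density $e^{-t}$. Given these times, the subtrees off the path are independent Yule trees, independent of the normals along the path.

Now sum over $w$ and $B$. The $j$ letters chosen at nodes of $B$ do not affect $F$ and give the factor $2^j$. By Lemma 1(3), summing over the other $n$ letters lists the regions of $n$ independent hyperspheres in $H_B$. Choosing the positions of $B$ and all the times amounts to choosing $s\in\Delta$ and $n$ further ordered times in $(0,t)$. Integrating out the latter gives the Poisson weight $e^{-t}t^n/n!$.

For $\mathbf M_j$, use the path ending with the death of $v_j$. The density is now $e^{-s_j}$, there are $j-1$ irrelevant letters, and the other $n$ times lie in $(0,s_j)$. ∎

**Part (b).** Taking $f=1$ gives $\lambda(\mathbf X)$. Since $B$ is a chain, Lemma 2 gives $I(\mathbf X,\mathbf M_r)=\binom jr\lambda(\mathbf X)$.

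A leaf outside $T_0\cup\dots\cup T_j$ branches off the path at a sign node. As in Lemma 2, it is not in $L(F)$.

The region at the root of each $T_i$ contains $F$. When a node $v\in T_i$ with $F\subseteq C_v$ dies, there are two cases. If $H_v$ misses $F$, exactly one child's region contains $F$. If $H_v$ meets $F$, neither does, by Lemma 1(2). The second case occurs at rate $x=\omega(F)$.

Thus each $T_i$ contains at most one member of $L(F)$. On the right-hand side of Lemma 3, it contains one with probability $q_i$, independently over $i$ given $F$. That leaf has $i$ ancestors in $B$ if $i\ge1$, and $j$ if $i=0$. Lemma 2 now gives (3).

**Part (c).** Let $F\subseteq F'$ both have codimension $j$. By Lemma 1(1) they have the same zero set $B$. We claim that $F=F'$ in each of the following cases, which gives the five identities $A=I$.

- If both are primitive, this follows from Lemma 2.
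- If $F\in\mathbf M_j$, then $F$ is a component of $C_{v_j}\cap H_B$, and this set contains the connected set $F'$.
- If $F\in\mathbf S_j$ has label $(w,B)$ and $F'\in\mathbf P_j$ has label $L$, then $L\subseteq L(F)$ and $|L(F)|\le j+1$. Hence $w\in L$, so $F'\subseteq C_w\cap H_B$.

For $(\mathbf S_j,\mathbf S_j)$, we must subtract from $2I$ the mean number of ordered pairs that are equal as sets. The diagonal contributes $\lambda(\mathbf S_j)$.

Suppose that $(w,B)$ and $(w',B)$, with $w\ne w'$, give the same set $F$. By the proof of (b), $w$ and $w'$ lie in different subtrees of $v_j$. If $j<d$, each facet of $F$ is a face of both cells. Its zero set is therefore $B\cup\{v\}$ for a common ancestor $v\notin B$ of $w$ and $w'$, that is, for an ancestor of $v_j$. Since $F$ is cut out of $H_B$ by its facet inequalities, $F=C_{v_j}\cap H_B$. If $j=d$, the point $F$ is trivially a component of that set.

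Conversely, a member $F$ of $\mathbf M_j$ for which both $T_0$ and $T_j$ meet $L(F)$ gives exactly one such unordered pair. The mean number of these pairs is $\langle q_0q_j\rangle_{\mathbf M_j}=\langle q_j^2\rangle_{\mathbf M_j}$, which proves (c).

**Part (d).** A relative interior point of $F$ lies on the hypersphere of no sign node. All cells containing it therefore come from the $d$ trees $T_0,\dots,T_{d-1}$, and each tree supplies at least one. No point lies in $d+2$ cells, by Lemma 1(1). So the point is a vertex exactly when one tree supplies two cells. Hence $N(F)$ is the sum, over the trees, of the number of points at which that tree subdivides $F$. By Lemma 3, we may treat these numbers as independent given $F$.

If $F$ is not a full circle, it is an arc of length at most $\pi$, and almost every hypersphere meets it at most once. The pieces of $F$ are then cut at constant total rate $x=\omega(F)$. So $T_i$ contributes a Poisson number of points with mean $x(t-s_i)$, whose generating function is $q_i^{1-z}$.

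Full circles account for mass $e^{-s_0}$ of the atom of $\nu_{1,s_0}$ at 1. For them the first cut arrives at rate 1 and creates two points. Further points then arrive at rate 2. The generating function is $G(t-s_i)$. ∎

## 6. Proof of Theorem 3

Let $m(t)$ be the mean of one of our counts. Let $\tilde m(t)$ be its mean for the process started from a single $\kappa$-distributed cut. For isotropic $\kappa$ and $d=2$, this process is that of [1] up to a rotation. Conditioning on the first split gives
$$m(t)=e^{-t}m(0)+\int_0^te^{-(t-s)}\tilde m(s)\,ds.$$
The counts are bounded by a polynomial in the size of the Yule tree, which has all moments. So $\tilde m$ is continuous by dominated convergence, and $\tilde m=Dm$ with $D=1+\partial_t$.

Let $d=2$ and $j=1$. Put $K=\langle 2q_1\rangle_{\mathbf M_1}$, $J=\langle q_1\rangle_{\mathbf S_1}$ and $U=\langle q_1^2\rangle_{\mathbf M_1}$. Theorem 2 gives $\lambda(\mathbf S_1)=4t^2+2te^{-t}$ and
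$$A(\mathbf M_1,\mathbf Z)=K,\qquad A(\mathbf S_1,\mathbf Z)=\lambda(\mathbf S_1)+J,\qquad A(\mathbf S_1,\mathbf S_1)=\lambda(\mathbf S_1)+2J-2U.$$
Inserting $\nu_{1,s}$, we find
$$\begin{aligned}
K&=2\int_0^t\Big[2s^2\,\frac{1-e^{-t}}t+(1+2s)e^{-t}\Big]ds=\tfrac43t^2+\big(2t+\tfrac23t^2\big)e^{-t},\\
J&=2\int\frac{1-e^{-xt}}x\,\nu_{1,t}(dx)=4t^2\ell+(2+4t)(e^{-t}-e^{-2t}),\\
U&=\int_0^t\Big[2s^2\,\frac{1-e^{-(2t-s)}}{2t-s}+(1+2s)e^{-(2t-s)}\Big]ds.
\end{aligned}$$
In $U$, substitute $u=2t-s$. We have $\int_t^{2t}(1-e^{-u})\,du/u=\ell$, since both sides vanish at $t=0$ and have the same derivative. Hence
$$U=8t^2\ell+\int_t^{2t}\big[2u-8t+(1+12t-4u)e^{-u}\big]du=t^2(8\ell-5)+(8t-3)e^{-t}-(4t-3)e^{-2t}.$$
Applying $D$ gives $D\lambda(\mathbf S_1)=\lambda_{\mathbf S}$ and
$$\begin{aligned}
DK&=\tfrac43(\theta+te^{-t})+2e^{-t},\\
DJ&=4\theta\ell+4(t+1)e^{-t}-2e^{-2t},\\
DU&=\theta(8\ell-5)+8(t+1)e^{-t}-(4t+7)e^{-2t}.
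\end{aligned}$$
Finally, [1] does not count the equator as a maximal segment. The cells containing the equator are the unsplit hemispheres, so we subtract their mean number $2e^{-t}$ from $DK$. The three formulas follow. ∎

## 7. Proof of Theorem 4

Let $W$ be an open cube centred at the origin, and let $[W]$ be the set of hyperplanes meeting it. By [4], the restriction of the STIT tessellation to $W$ is the splitting process in $W$ with rates $\Lambda(dH)$. It is therefore given by the tree model with $C_\emptyset=W$, run until time $t\Lambda([W])$. The hyperplanes have law $\Lambda(\cdot\cap[W])/\Lambda([W])$ and are oriented by fair coins.

By translation invariance, a fixed point lies on such a hyperplane with probability 0. Inductively, almost surely each $H_B$ is empty or has codimension $|B|$. The hyperplanes through any point thus have independent normals. So Lemmas 1 and 2 hold inside $W$, apart from the count (4).

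The number of regions that the hyperplanes indexed by $V$ cut out of $W\cap H_B$ is now
$$\sum_{V'\subseteq V}\mathbf 1\{W\cap H_{B\cup V'}\ne\emptyset\}.$$
This follows by induction on $|V|$: adding $H_v$ increases the number of regions by the number of regions in $W\cap H_{B\cup\{v\}}$. The expectation of the sum is $\sum_i\binom ni p_{j+i}$, where $p_m$ is the probability that $m$ independent hyperplanes have a common point in $W$. Note that $p_m=0$ for $m>d$.

Use this expectation in place of $c_k(n)$ in Section 4. By (5) and (6),
$$\mathbb E\,\#\{F\in\mathbf P_j:F\cap W\ne\emptyset\}=j!\sum_{m=j}^d\left\{{m+1\atop j+1}\right\}\gamma_m(W), \tag{7}$$
where
$$\gamma_m(W)=\frac{t^m}{m!}\,\Lambda^{\otimes m}\{(H_1,\dots,H_m):W\cap H_1\cap\dots\cap H_m\ne\emptyset\}.$$
The case $j=0$, the mean number of cells in a window, is known [9, 11].

Since $\Lambda$ is homogeneous of degree 1 under dilations, $\gamma_m(RW)=R^m\gamma_m(W)$. Also $\gamma_d(W)=\gamma\operatorname{vol}(W)$, where $\gamma\in(0,\infty)$ is the vertex intensity of the Poisson hyperplane process with intensity $t\Lambda$.

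By (7), $\mathbf P_j$ is a stationary process of convex particles with locally finite intensity measure. Its intensity is the limit, as $R\to\infty$, of the mean number of particles meeting $RW$ divided by $\operatorname{vol}(RW)$ [13, Section 4.1]. It therefore equals
$$j!\left\{{d+1\atop j+1}\right\}\gamma.$$
In particular, the cells have intensity $\gamma$. Each member of $\mathbf P_j$ lies in exactly $j+1$ cells, by Lemma 2. Counting incident pairs per unit volume in two ways gives the stated mean.

The faces of codimension $j$ of the permutohedron correspond to the ordered partitions of $d+1$ elements into $j+1$ blocks, so their number is the same. By Lemma 2, the primitive faces between a member of $\mathbf P_j$ and a cell containing it form a Boolean lattice of rank $j$. The same is true above a face of codimension $j$ in the permutohedron, which is a simple polytope. So the chain counts agree as well. ∎

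## 8. Dependence on the direction distribution

**Proposition 5.** *For every $d\ge3$ there are two regular distributions $\kappa$ whose values of $\mu_{\mathbf M_1\mathbf Z}$ differ for all large $t$.*

*Proof.* Here $k=d-1\ge2$, and $\lambda(\mathbf M_1)$ does not depend on $\kappa$. Couple the $\Pi_k(s)$, $s\le t$, by giving the hyperspheres uniform arrival times in $(0,t)$. Then $\int e^{-x(t-s)}\nu_{k,s}(dx)$ is the mean number of regions present at both times $s$ and $t$. These are the regions of $\Pi_k(t)$ whose facet hyperspheres all arrived before $s$.

Let $f$ denote the number of facets of a region, and write $\bar{\mathbb E}=g_k(t)^{-1}\mathbb E\sum_{F\in\Pi_k(t)}$. By (3),
$$I(\mathbf M_1,\mathbf Z)=2g_k(t)\int_0^t\bar{\mathbb E}\,(s/t)^f\,ds=2t\,g_k(t)\;\bar{\mathbb E}\frac1{f+1}.$$
An arrangement of $n$ hyperspheres has $2n\,c_{k-1}(n-1)$ region–facet pairs. Hence $\bar{\mathbb E}f=2t\,g_{k-1}(t)/g_k(t)\to2k$ for every $\kappa$.

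*Isotropic $\kappa$.* For large $t$, with probability at least a constant times $1/t$, some $k+1$ given independent uniform hyperspheres in $\mathbb S^k$ bound a simplex of diameter at most $1/t$. To see this, take the first $k$ normals close to an orthonormal system and the last close to the direction of their sum. Then require the last hypersphere to pass within a small multiple of $1/t$ of a common point of the others.

Such a simplex has $\omega=O(1/t)$. By the Mecke formula, the mean number of simplices in $\Pi_k(t)$ is therefore at least a constant times $t^k$. So the proportion of regions with $f=k+1\ne2k$ is bounded away from 0. The identity
$$\frac1{f+1}=\frac1{2k+1}-\frac{f-2k}{(2k+1)^2}+\frac{(f-2k)^2}{(2k+1)^2(f+1)}$$
now gives $\liminf\bar{\mathbb E}\frac1{f+1}>\frac1{2k+1}$.

*Normals proportional to $(1,y,\dots,y^d)$, with $y$ uniform on $[0,1]$.* This $\kappa$ is regular, because a non-zero polynomial has finitely many roots. Points of the hypersphere with parameter $y_0$ are polynomials $(y-y_0)p(y)$ with $\deg p\le k$. The regions determined by $y_1<\dots<y_n$ thus correspond to the sign sequences of length $n$ with at most $k$ sign changes. Facets correspond to the entries that can be flipped without leaving this set.

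All but $O(n^{k-1})$ of these sequences have exactly $k$ changes and no run of length one, and for them $f=2k$. Hence $\bar{\mathbb E}\frac1{f+1}\to\frac1{2k+1}$. ∎
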